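\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\one}{\mathbf{1}}

\title{A Short Proof of Degree-Free Spectral Independence\\
for Log-Concave Holant Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Chen, and Zhang showed that log-concave Holant measures with bounded
capacities and insertion odds are spectrally independent, with a constant that
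does not depend on the maximum degree. We give a shorter, self-contained proof.
One operation, shifting the signature of a vertex, yields both the variance bound
for occupied degrees and the local estimate that is the longest step of the
original argument. The resulting bound is also stronger: for $b$-matchings it
needs no lower bound on the edge activities.
\end{abstract}
\maketitle

\section{Introduction}

Many distributions studied in randomized algorithms choose a set of edges of a
graph, with a weight determined by how many chosen edges meet each vertex.
Matchings~\cite{JS89} and $b$-matchings~\cite{CG24} are the standard cases, and
Holant measures are the general one. This note concerns the correlations between
the chosen edges when the graph has large degrees.

Let $G=(V,E)$ be a finite simple graph with degrees $d_v$. Give each edge an
activity $\lambda_e>0$ and each vertex a signature
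$f_v:\{0,\ldots,d_v\}\to\mathbb R_{\ge0}$, extended by zero to all larger
integers. Let $D_v=D_v(S)$ count the edges of $S\subseteq E$ at $v$. The
\emph{Holant measure} of this instance is
\[
 \mu(S)\ \propto\ \prod_{v}f_v(D_v(S))\prod_{e\in S}\lambda_e ,
\]
and it is defined whenever the total weight is positive. We write
$X_e=\one_{\{e\in S\}}$ and $X=(X_e)_{e\in E}$.

\begin{definition}[Log-concave signatures]
A signature $f$ is \emph{log-concave} if its support is an interval and
$f(k)^2\ge f(k-1)f(k+1)$ for all $k\ge1$. A Holant measure is log-concave if all
its signatures are.
\end{definition}

\begin{example}[Matching models]
If each $f_v$ is the indicator of an interval $\{0,\ldots,b_v\}$ with $b_v\le b$,
then $\mu$ is a weighted \emph{$b$-matching}. The case $b=1$ is the
\emph{monomer--dimer model}.
\end{example}

Rapid mixing of Glauber dynamics for such measures is usually derived from the
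following property. A \emph{feasible pinning} $\tau$ fixes some edge indicators
to values of positive probability, and $\mu^\tau$ is the conditional law.

\begin{definition}[Spectral independence~\cite{ALO20}]
Let $\Phi_\mu^\tau$ be the matrix, indexed by the edges that are still random
under $\mu^\tau$, with zero diagonal and other entries
\[
 \Phi_\mu^\tau(e,e')=\mu^\tau(X_{e'}=1\mid X_e=1)-\mu^\tau(X_{e'}=1\mid X_e=0).
\]
We call $\mu$ \emph{$\eta$-spectrally independent} if
$\lambda_{\max}(\Phi^\tau_\mu)\le\eta$ for all feasible $\tau$.
\end{definition}

Chen and Gu~\cite{CG24} bounded these eigenvalues for log-concave measures in
terms of the maximum degree. Chen, Chen, and Zhang~\cite{CCZ26} removed that
dependence. For signatures with $f_v(0)>0$, let $b_v=\max\{k:f_v(k)>0\}$ be the
\emph{capacity} of $v$, and put
\[
 r_v(k)=\begin{cases}f_v(k+1)/f_v(k),&k<b_v,\\0,&k\ge b_v,\end{cases}
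 \qquad\qquad
 \theta_{uv}(i,j)=\lambda_{uv}\,r_u(i)\,r_v(j).
\]
Log-concavity makes each $r_v$ nonincreasing.

\begin{theorem}[Chen, Chen, and Zhang~\cite{CCZ26}]\label{thm:ccz}
Let $b\ge1$ be an integer and $0<\gamma\le\Theta$. Let $\mu$ be a log-concave
Holant measure on a simple graph with $f_v(0)>0$ and $b_v\le b$ for all $v$.
Assume $\gamma\le\theta_{uv}(i,j)\le\Theta$ for all $uv\in E$, $i<b_u$, and
$j<b_v$. Then, with $T=\max\{\Theta,\Theta^b\}/\min\{1,\gamma\}$ and an absolute
constant $C$, every feasible pinning satisfies
\[
 \lambda_{\max}(\Phi_\mu^\tau)\le C(1+\Theta)\bigl[1+\Theta+(b-1)T^2\bigr].
\]
\end{theorem}

We prove the following stronger statement, in which the lower bound $\gamma$ is
replaced by a condition on the signatures alone.

\begin{theorem}[Degree-free covariance bound]\label{thm:main}
Let $b\ge1$ be an integer, $\Theta>0$, and $\kappa\ge1$. Let $\mu$ be a
log-concave Holant measure on a simple graph with $f_v(0)>0$ and $b_v\le b$ for
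all $v$. Assume that, whenever $u,v$ are adjacent and $b_u,b_v\ge1$,
\[
 \theta_{uv}(0,0)\le\Theta\qquad\text{and}\qquad r_v(0)\le\kappa\,r_v(b_v-1).
\]
Set
\[
 \Lambda=\max\{1,\Theta\},\qquad A=4\Lambda+24(b-1)\Lambda^{2b},\qquad
 \rho_*=17A+3b\sqrt\kappa .
\]
Then every feasible pinning satisfies
\[
 \Cov_{\mu^\tau}(X)\preceq\rho_*\diag(\E_{\mu^\tau}X_e)
 \qquad\text{and}\qquad
 \lambda_{\max}(\Phi_\mu^\tau)\le(1+\Theta)\rho_* .
\]
\end{theorem}

\begin{remark}
This gives Theorem~\ref{thm:ccz} with $C=414$. If $b=1$, take $\kappa=1$, so that
$\rho_*\le71(1+\Theta)$. If $b\ge2$, take $\kappa=\Theta/\gamma$, which is allowed
because $r_v(0)/r_v(b_v-1)=\theta_{uv}(0,0)/\theta_{uv}(0,b_v-1)$. Then
$1\le\kappa\le T$, $\Lambda^b\le T$, and $b\le2(b-1)$, so
$\rho_*\le68(1+\Theta)+414(b-1)T^2$.
\end{remark}

Matching models have $\kappa=1$ whatever their activities, which gives the
following.

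\begin{corollary}[Matching models]
On any simple graph and for any activities $0<\lambda_e\le\lambda$, the
monomer--dimer model is $O((1+\lambda)^2)$-spectrally independent, and
$b$-matchings are $O(b\max\{1,\lambda\}^{2b+1})$-spectrally independent.
\end{corollary}

\subsection{Proof overview}

As in~\cite{CCZ26}, we replace each edge indicator by a function of the two
endpoint degrees, and then use the weak dependence among degrees. The first two
lemmas express this weak dependence. They hold for every log-concave Holant
measure on a simple graph, with no condition on $f_v(0)$, and are proved in
Section~\ref{sec:degrees}.

\begin{lemma}[Functions of one degree]\label{lem:bessel}
For every real function $F$ of the configuration,
\begin{equation}\label{eq:bessel}
 \sum_v\Var\bigl(\E[F\mid D_v]\bigr)\le2\Var(F).
\end{equation}
Consequently, for all real functions $g_v$,
\begin{equation}\label{eq:additive}
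 \Var\Bigl(\sum_vg_v(D_v)\Bigr)\le2\sum_v\Var\bigl(g_v(D_v)\bigr).
\end{equation}
\end{lemma}

\begin{lemma}[Functions of two degrees]\label{lem:quadratic}
If $g_e$ is a real function of $(D_u,D_v)$ for each edge $e=uv$, then
\[
 \Var\Bigl(\sum_eg_e\Bigr)
 \le4\sum_v\E\Bigl[\Bigl(\sum_{e\ni v}g_e\Bigr)^2\Bigr]+4\sum_e\E[g_e^2].
\]
\end{lemma}

The third lemma, proved in Section~\ref{sec:surrogates}, supplies the
replacement. Call an instance satisfying the hypotheses of
Theorem~\ref{thm:main} \emph{reduced} if it has no isolated vertices and
$b_v\ge1$, $r_v(0)=1$ for all $v$. In a reduced instance,
\begin{equation}\label{eq:reduced}
 \lambda_e\le\Theta,\qquad \kappa^{-1}\le r_v(k)\le1\quad(k<b_v).
\end{equation}
We write $p_e=\E X_e$ and $q_v=\E[r_v(D_v)]$. Both are positive, since the empty
set and all single edges have positive weight.

\begin{lemma}[Surrogates]\label{lem:surrogate}
In a reduced instance, each edge $e=uv$ has a function $K_e$ of $(D_u,D_v)$ such
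that the following hold, where $X_{-e}$ denotes the indicators of the other
edges.
\begin{enumerate}
\item[(i)] $\E[K_e\mid X_{-e}]=\E[X_e\mid X_{-e}]$ and $|K_e|\le\Lambda^b$.
\item[(ii)] For every vertex $v$ and every $a\in\mathbb R^E$, with
$s_v=\sum_{e\ni v}p_ea_e$,
\[
 \E\Bigl[\Bigl(\sum_{e\ni v}a_eK_e\Bigr)^2\Bigr]
 \le A\sum_{e\ni v}p_ea_e^2+\frac{s_v^2}{q_v}.
\]
In particular, $\E[K_e^2]\le2Ap_e$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Section~\ref{sec:shifts}, it suffices to treat a reduced instance with no
pinning and $E\ne\varnothing$. Let $\rho>0$ be the largest eigenvalue of
$\diag(p_e)^{-1}\Cov(X)$, and let $a$ be an eigenvector with
$\sum_ep_ea_e^2=1$. Put $F=\sum_ea_e(X_e-p_e)$ and $Y=\sum_ea_eK_e$. Then
\begin{equation}\label{eq:eigen}
 \E[X_eF]=\rho\,p_ea_e,\qquad \E[F^2]=\rho .
\end{equation}

Since $F-a_eX_e$ is a function of $X_{-e}$, Lemma~\ref{lem:surrogate}(i) gives
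$\E[(X_e-K_e)F]=a_e\E[X_e(1-K_e)]$. Multiplying by $a_e$ and summing, we get
$\rho-\E[YF]\le1+\Lambda^b\le A/2$. Also $\E[YF]\le\frac12(\rho+\Var(Y))$, as $F$
is centered. Lemmas~\ref{lem:quadratic} and~\ref{lem:surrogate}(ii) now give
\[
 \rho\le A+\Var(Y)\le17A+4\sum_v\frac{s_v^2}{q_v}.
\]

Summing \eqref{eq:eigen} over the edges at $v$ shows that
$\rho s_v=\Cov(D_v,\E[F\mid D_v])$. By \eqref{eq:reduced},
\[
 \Var(D_v)\le\E[(b_v-D_v)^2]\le b^2\Pr(D_v<b_v)\le b^2\kappa\,q_v .
\]
Cauchy--Schwarz and \eqref{eq:bessel} therefore yield
$\rho^2\sum_vs_v^2/q_v\le2b^2\kappa\rho$. Hence $\rho\le17A+8b^2\kappa/\rho$,
which forces $\rho\le\rho_*$. This is the covariance bound.

Finally, $I+\Phi_\mu=\diag(p_e(1-p_e))^{-1}\Cov(X)$. The conditional odds of
each edge are at most $\Theta$, so $1-p_e\ge1/(1+\Theta)$. Thus
$\lambda_{\max}(\Phi_\mu)\le(1+\Theta)\rho_*$.
\end{proof}

\subsection{Related work}

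The outline above is that of Chen, Chen, and Zhang~\cite{CCZ26}. The surrogates
$K_e$, the revealing of a random set of degrees, and the use of an extremal
vector (their Appendix~A) are their ideas. Lemma~\ref{lem:bessel} and, up to
constants, Lemma~\ref{lem:quadratic} are their statements. The coupling in
Lemma~\ref{lem:coupling} is due to Chen and Gu~\cite{CG24}. We prove everything
we use. The simplification comes from three changes.
\begin{itemize}
\item The star estimate in \cite[Section~4.3]{CCZ26} conditions on $v$ being
unsaturated and introduces a second approximation to $K_e$. It controls the error
by fixing the exterior of the star and counting preimages of a map, at a cost
depending on $\gamma$. We instead absorb the factor $r_v(D_v)$ of $K_e$ into the
measure, which merely shifts one signature. The leading term is then additive in
the degrees, and the remainder is the weight of inserting two edges.
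\item The degree bounds in \cite[Section~3]{CCZ26} go through a block dynamics.
This requires conditional laws for infeasible degree pinnings, constructed with
pendant edges, glued couplings, and a subsequential limit. We compare only two
adjacent values of one degree, and obtain Lemma~\ref{lem:quadratic} from
Lemma~\ref{lem:bessel} by differentiation.
\item Testing $X_e-K_e$ against $F$ takes the place of their variance comparison
identity and of the separate edge-to-vertex inequality.
\end{itemize}
Two standard devices appear in Section~\ref{sec:degrees}. Bounding an eigenvalue
through the Lipschitz constant of its eigenfunction is the method of
M.-F.~Chen~\cite{Chen98}. The differential inequality is a continuous form of the
local-to-global argument of~\cite{AL20}; see also~\cite{CE22}.

For matchings, spectral independence was known earlier on bounded-degree
graphs~\cite{CLV21}, for the set of monomers~\cite{AASV21}, and at activities
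below one~\cite{CCCYZ25}. A concurrent degree-free bound for the monomer--dimer
model, by Chihao Zhang and Zihan Zhang, is reported in~\cite{CCZ26}; we have not
seen its proof. A covariance bound of the form in Theorem~\ref{thm:main} is the
input to the relaxation-time bounds of~\cite[Appendix~B]{CCZ26} and to the
near-linear mixing theorem of Miao and Yin~\cite{MY26}.

\subsection{AI disclosure}
This note was written by an AI model.

\section{Preliminaries}

\subsection{Shifts and pinnings}\label{sec:shifts}

To \emph{shift} $v$ is to replace $f_v$ by $f_v(\,\cdot+1)$, which preserves
log-concavity. We write $\mu^v$ for the resulting measure, when it is defined.
Pinning $X_e=0$ deletes $e$, and pinning $X_e=1$ deletes $e$ and shifts both
endpoints. We do not truncate signatures when edges are deleted, so a capacity
may exceed the remaining degree.

A feasible pinning replaces each $r_v$ by some $r_v(\,\cdot+j)$ and $b_v$ by
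$b_v-j\ge0$. Since $r_v$ is nonincreasing, the hypotheses of
Theorem~\ref{thm:main} persist. To reduce the instance, first delete the vertices
of capacity zero, whose edges are never occupied, and then the isolated vertices.
Next replace $f_v(k)$ by $f_v(k)/r_v(0)^k$ and $\lambda_{uv}$ by
$\lambda_{uv}r_u(0)r_v(0)$. This changes neither the measure nor the hypotheses.
The edges that remain are exactly those that are still random.

\subsection{Inserting edges}

Consider a reduced instance. For a set $J$ of edges at a vertex $v$, define the
random variable
\[
 \theta_J=\prod_{e=vu\in J}\lambda_er_u(D_u)\ \prod_{l=0}^{|J|-1}r_v(D_v+l),
\]
and write $\theta_e=\theta_{\{e\}}$. Since $G$ is simple,
$\mu(S\cup J)=\theta_J(S)\mu(S)$ whenever $S\cap J=\varnothing$. In particular,
\begin{equation}\label{eq:insert-one}
 p_e=\E[(1-X_e)\theta_e]\le\Theta q_v\qquad(e\ni v).
\end{equation}
For $S\cap J=\varnothing$ and $I\subseteq J$, we have
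$\mu(S\cup I)\le\Theta^{|I|}\mu(S)$ and $\theta_J(S\cup I)\le\theta_J(S)$.
Multiplying these inequalities and summing over $I$ and $S$ gives
\begin{equation}\label{eq:insert}
 \E[\theta_J]\le(1+\Theta)^{|J|}\Pr(J\subseteq S).
\end{equation}

\section{Variance bounds for occupied degrees}\label{sec:degrees}

Write $D=(D_v)_{v\in V}$, and let $\one_v$ be the unit vector at $v$.

\begin{lemma}[Recursive coupling, after~\cite{CG24}]\label{lem:coupling}
If $\mu$ is log-concave and $\mu^v$ is defined, then $S\sim\mu$ and
$S'\sim\mu^v$ can be coupled so that $\|D(S)-D(S')-\one_v\|_1=1$ always.
\end{lemma}

\begin{proof}
We use induction on $|E|$. If $v$ is isolated, then $\mu=\mu^v$ and we take
$S=S'$. Otherwise, let $z_k$ be the total weight of the sets with $D_v=k$,
omitting the factor $f_v$. Then $\E_\mu D_v-\E_{\mu^v}D_v$ is a positive multiple
of
\[
 \sum_{i<j}(j-i)\,z_iz_j\bigl[f_v(i+1)f_v(j)-f_v(i)f_v(j+1)\bigr],
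\]
and each bracket is nonnegative by log-concavity. So some edge $e=vu$ is at least
as likely under $\mu$ as under $\mu^v$. Couple its two indicators so that
$X_e(S')\le X_e(S)$, and condition on an outcome of positive probability.

If the indicators agree, then $S\setminus\{e\}$ and $S'\setminus\{e\}$ have laws
$\nu$ and $\nu^v$ for a log-concave measure $\nu$ on $G-e$, and induction applies.
If they disagree, then $S'$ and $S\setminus\{e\}$ have laws $\nu$ and $\nu^u$,
where $\nu$ is the instance on $G-e$ with $v$ shifted. Induction applies again,
because
\[
 D(S)-D(S')-\one_v=-\bigl(D(S')-D(S\setminus\{e\})-\one_u\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bessel}]
Suppose first that every $f_v$ is positive on $\{0,\ldots,d_v\}$. For
$0\le k<d_v$, conditioning on $D_v=k+1$ replaces $f_v$ by $\one_{\{k+1\}}$, whose
shift is $\one_{\{k\}}$. By Lemma~\ref{lem:coupling}, the laws given $D_v=k+1$ and
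given $D_v=k$ have a coupling with $\|D(S)-D(S')\|_1\le2$.

On centered functions, the left side of \eqref{eq:bessel} is the quadratic form
of the self-adjoint operator $\sum_v\E[\,\cdot\mid D_v]$. Let $H$ be a centered
eigenfunction with eigenvalue $\eta>0$. Then $H=\sum_vh_v(D_v)$, where
$\eta h_v(k)=\E[H\mid D_v=k]$. Let $\ell$ be the maximum of $|h_v(k+1)-h_v(k)|$
over all $v$ and $0\le k<d_v$. It is positive because $H$ is not constant. Under
the coupling, $|H(S)-H(S')|\le2\ell$. Taking expectations at a maximizing pair
$(v,k)$ gives $\eta\ell\le2\ell$, which proves \eqref{eq:bessel}.

In general, let $[\alpha,\beta]$ be the support of $f_v$ within
$\{0,\ldots,d_v\}$. Replace its zeros in this range by
$f_v(\alpha)\varepsilon^{\alpha-k}$ for $k<\alpha$ and by
$f_v(\beta)\varepsilon^{k-\beta}$ for $k>\beta$. The new signatures are
log-concave for small $\varepsilon>0$, and their measure tends to $\mu$ as
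$\varepsilon\to0$. For a fixed $F$ on $2^E$, both sides of \eqref{eq:bessel} are
continuous in the measure, so the inequality holds for $\mu$.

For \eqref{eq:additive}, put $F=\sum_vg_v(D_v)$. Cauchy--Schwarz and
\eqref{eq:bessel} give
\[
 \Var(F)=\sum_v\Cov\bigl(g_v(D_v),\E[F\mid D_v]\bigr)
 \le\Bigl(\sum_v\Var(g_v(D_v))\Bigr)^{1/2}\bigl(2\Var(F)\bigr)^{1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:quadratic}]
Put $Y=\sum_eg_e$ and $W(R)=\E[\Var(Y\mid D_R)]$ for $R\subseteq V$. Conditioning
on $D_R$ leaves a log-concave Holant measure. Hence \eqref{eq:bessel} and the law
of total variance give $\sum_{v\notin R}(W(R)-W(R\cup\{v\}))\le2W(R)$. Let $R$
contain each vertex independently with probability $t$, and set $w(t)=\E_RW(R)$.
Differentiating this polynomial in $t$,
\[
 (1-t)\,w'(t)=\E_R\sum_{v\notin R}\bigl(W(R\cup\{v\})-W(R)\bigr)\ge-2w(t).
\]
So $w(t)/(1-t)^2$ is nondecreasing, and $\Var(Y)=w(0)\le4w(1/2)$.

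At $t=1/2$, the variables $\xi_v=2\cdot\one_{\{v\in R\}}-1$ are independent
uniform signs. The sum $\widehat Y=\sum_{e=uv}(1+\xi_u)(1+\xi_v)g_e$ involves only
edges inside $R$, so it is a function of $D_R$. Thus
$W(R)\le\E[(\widehat Y-Y)^2]$, where
\[
 \widehat Y-Y=\sum_v\xi_v\sum_{e\ni v}g_e+\sum_{e=uv}\xi_u\xi_v\,g_e .
\]
Since $G$ is simple, the monomials $\xi_v$ and $\xi_u\xi_v$ here are orthonormal.
Averaging the square over $R$ proves the lemma.
\end{proof}

\section{Surrogates and their star sums}\label{sec:surrogates}

Fix a reduced instance. For $e=uv$, define the finite alternating sum
\[
 \phi_e(i,j)=\sum_{k\ge1}(-1)^{k-1}c_k,\qquad
 c_k=\prod_{l=0}^{k-1}\theta_e(i+l,j+l),
\]
and set $K_e=\phi_e(D_u,D_v)$ and $K_e^+=\phi_e(D_u+1,D_v+1)$. This is the
harmonic surrogate of~\cite{CCZ26} in closed form. By construction,
\begin{equation}\label{eq:recursion}
 K_e=\theta_e\,(1-K_e^+).
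\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:surrogate}(i)]
Condition on $X_{-e}$, and evaluate $\theta_e$ and $K_e^+$ with $e$ absent. The
absent and present states have weights in the ratio $1:\theta_e$, and $K_e$ takes
the values $\theta_e(1-K_e^+)$ and $K_e^+$ on them. Its conditional mean is
therefore $\theta_e/(1+\theta_e)$, the same as that of $X_e$.

The factors in $c_k$ are nonincreasing in $l$, so for each $y>0$ the set
$\{k\ge1:c_k>y\}$ is an interval. The signs $(-1)^{k-1}$ sum to $0$ or $\pm1$ on an
interval, and integrating over $y$ gives $|\phi_e(i,j)|\le\max_kc_k$. Moreover
$c_k\le\Lambda^kr_v(j)$, and $c_k=0$ for $k>b-j$. Hence
\begin{equation}\label{eq:size}
 |K_e|\le\Lambda^b,\qquad |K_e^+|\le\Lambda^{b-1}r_v(D_v+1).\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:surrogate}(ii)]
Abbreviate $r_u(D_u)$ to $r_u$ for each vertex $u$. By \eqref{eq:recursion},
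\[
 \sum_{e\ni v}a_eK_e=r_v\,(U-U'),\qquad
 U=\sum_{e=vu}a_e\lambda_er_u,\qquad
 U'=\sum_{e=vu}a_e\lambda_er_uK_e^+ .
\]
The key point is that $r_v\mu/q_v$ is the shifted measure $\mu^v$. Under it,
$U-U'$ has mean $s_v/q_v$, because $\E K_e=p_e$. Since $r_v^2\le r_v$,
\begin{equation}\label{eq:tilt}
 \E\bigl[r_v^2(U-U')^2\bigr]
 \le\frac{s_v^2}{q_v}+q_v\Var_{\mu^v}(U-U')
 \le\frac{s_v^2}{q_v}+2q_v\Var_{\mu^v}(U)+2\E[r_vU'^2].
\end{equation}
The summands of $U$ are functions of distinct degrees, so \eqref{eq:additive}
applied to $\mu^v$ gives
\begin{equation}\label{eq:leading}
 q_v\Var_{\mu^v}(U)\le2\sum_{e=vu}a_e^2\,\E[r_v\lambda_e^2r_u^2]
 \le2\Theta\sum_{e\ni v}a_e^2\,\E[\theta_e].
\end{equation}

If $b=1$, then $U'=0$ and $X_e\theta_e=0$. Thus $\E[\theta_e]=p_e$ by
\eqref{eq:insert-one}, and the claim holds with coefficient $4\Theta\le A$.

Let $b\ge2$. By \eqref{eq:insert}, $\E[\theta_e]\le2\Lambda p_e$, so
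\eqref{eq:leading} is at most $4\Lambda^2\sum_{e\ni v}p_ea_e^2$. Expand $U'^2$
and apply \eqref{eq:size}. For edges $e=vu$ and $e'=vu'$, the product
$\lambda_e\lambda_{e'}r_ur_{u'}\,r_v\,r_v(D_v+1)^2$ is at most
$\theta_{\{e,e'\}}$ if $e\ne e'$, and at most $\Theta\theta_e$ if $e=e'$. In both
cases \eqref{eq:insert} bounds its mean by $4\Lambda^2\E[X_eX_{e'}]$. Therefore
\[
 \E[r_vU'^2]\le4\Lambda^{2b}\,\E\Bigl[\Bigl(\sum_{e\ni v}|a_e|X_e\Bigr)^2\Bigr]
 \le4b\Lambda^{2b}\sum_{e\ni v}p_ea_e^2,
\]
by Cauchy--Schwarz over the at most $b$ occupied edges at $v$. Substituting in
\eqref{eq:tilt} proves the claim with coefficient
$8\Lambda^2+8b\Lambda^{2b}\le A$.

Taking $a$ to be the indicator of one edge and using \eqref{eq:insert-one} gives
$\E[K_e^2]\le(A+\Theta)p_e\le2Ap_e$.
\end{proof}

\begin{thebibliography}{CCCYZ25}

\bibitem[AASV21]{AASV21}
Y.~Alimohammadi, N.~Anari, K.~Shiragur, and T.-D.~Vuong.
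Fractionally log-concave and sector-stable polynomials: counting planar matchings
and more. In \emph{STOC}, 2021.

\bibitem[AL20]{AL20}
V.~L.~Alev and L.~C.~Lau.
Improved analysis of higher order random walks and applications.
In \emph{STOC}, 2020.

\bibitem[ALO20]{ALO20}
N.~Anari, K.~Liu, and S.~Oveis Gharan.
Spectral independence in high-dimensional expanders and applications to the
hardcore model. In \emph{FOCS}, 2020.

\bibitem[CCCYZ25]{CCCYZ25}
Xiaoyu Chen, Zejia Chen, Zongchen Chen, Yitong Yin, and Xinyuan Zhang.
Rapid mixing on random regular graphs beyond uniqueness.
In \emph{FOCS}, 2025. arXiv:2504.03406.

\bibitem[CCZ26]{CCZ26}
Xiaoyu Chen, Zejia Chen, and Xinyuan Zhang.
Degree-free spectral independence for log-concave Holant measures.
arXiv:2609.18835, 2026.

\bibitem[CE22]{CE22}
Yuansi Chen and Ronen Eldan.
Localization schemes: a framework for proving mixing bounds for Markov chains.
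In \emph{FOCS}, 2022.

\bibitem[CG24]{CG24}
Zongchen Chen and Yuzhou Gu.
Fast sampling of $b$-matchings and $b$-edge covers.
In \emph{SODA}, 2024. arXiv:2304.14289.

\bibitem[Che98]{Chen98}
Mu-Fa Chen.
Trilogy of couplings and general formulas for lower bound of spectral gap.
In \emph{Probability Towards 2000}, Springer, 1998.

\bibitem[CLV21]{CLV21}
Zongchen Chen, Kuikui Liu, and Eric Vigoda.
Optimal mixing of Glauber dynamics: entropy factorization via high-dimensional
expansion. In \emph{STOC}, 2021.

\bibitem[JS89]{JS89}
M.~Jerrum and A.~Sinclair.
Approximating the permanent.
\emph{SIAM J. Comput.}, 18(6):1149--1178, 1989.

\bibitem[MY26]{MY26}
Tianshun Miao and Yitong Yin.
Sampling matchings in near-linear time.
arXiv:2609.21936, 2026.

\end{thebibliography}

\end{document}
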